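\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bK}{\overline K}
\newcommand{\bQ}{\overline Q}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The Boltzmann equation with Maxwell boundary conditions]{A short proof of asymptotic stability for the Boltzmann equation with Maxwell boundary conditions in $C^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briant and Guo proved that the Maxwellian is exponentially stable for the cutoff Boltzmann equation in a bounded domain with Maxwell boundary conditions, for accommodation coefficients $\alpha>\sqrt{2/3}$ and polynomial or stretched exponential weights. We give a short proof for the same range of parameters and every $C^1$ domain. One estimate for nonnegative subsolutions gives linear well-posedness, the passage from $L^1$ decay to $L^\infty$ decay, positivity and uniqueness. The $L^2$ theory is reduced to linear algebra by Ne\v cas' inequality. The proof uses neither stochastic cycles nor elliptic regularity.
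\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^1$ boundary and outer normal $n$. Put
\[
\Lambda=\partial\Omega\times\R^3,\quad \Lambda_\pm=\Lambda\cap\{\pm v\cdot n>0\},\quad
\cT=\partial_t+v\cdot\nabla_x,\quad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
We study the problem
\begin{equation}\label{BE}
\cT F=Q(F,F),\qquad F(0)=F_0,\qquad F=\cM F\ \text{ on }\Lambda_-.
\end{equation}
The Maxwell reflection operator is
\[
\cM F=(1-\alpha)\,F\big(t,x,v-2(v\cdot n)n\big)+\alpha\,\mu\,JF,\qquad
JF(t,x)=\sqrt{2\pi}\int_{v\cdot n>0}F\;v\cdot n\,dv,
\]
so that $J\mu=1$. The collision operator is $Q(f,g)=Q^+(f,g)-f\,\nu[g]$, where
\[
Q^+(f,g)=\int_{\R^3\times\mathbb S^2}|v-v_*|^\gamma\, b(\cos\theta)\,f(v')g(v_*')\,dv_*d\sigma,\qquad
\nu[g]=l_b\int_{\R^3}|v-v_*|^\gamma g(v_*)\,dv_* .
\]
Here $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and $\theta$ is the angle between $v-v_*$ and $\sigma$. We assume that $\gamma\in[0,1]$ and that $b$ is bounded, positive and continuous on $(-1,1)$. We write $b_\infty=\sup b$ and $l_b=\int_{\mathbb S^2}b\,d\sigma$. A constant factor in the kernel is absorbed into $b$.

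\begin{theorem}\label{main}
Let $\alpha\in(\sqrt{2/3},1]$. Let $m=e^{\kappa|v|^\zeta}$ with $\kappa>0$ and $0<\zeta<2$, or $m=1+|v|^k$ with
\[
k>k_\infty=1+\gamma+\frac{16\pi b_\infty}{l_b}.
\]
There are $\eta,\lambda,C>0$ with the following property. If $F_0=\mu+f_0$, with $\iint f_0\,dx\,dv=0$ and $\|mf_0\|_{L^\infty}\le\eta$, then \eqref{BE} has a global solution $F$ such that:
\begin{enumerate}
\item[(i)] $\iint F(t)\,dx\,dv$ is constant;
\item[(ii)] $\|m(F(t)-\mu)\|_{L^\infty}\le Ce^{-\lambda t}\|mf_0\|_{L^\infty}$ for all $t\ge0$;
\item[(iii)] $F\ge0$ if $F_0\ge0$;
\item[(iv)] every solution $\widetilde F$ of \eqref{BE} on an interval $[0,T]$ with $m\widetilde F\in L^\infty$ equals $F$.
\end{enumerate}
\end{theorem}

The equation is understood in distributions, and the initial and boundary conditions in the sense of traces (Section \ref{transport}).

\subsection*{Previous results}
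Theorem \ref{main} is the main theorem of Briant and Guo \cite[Theorem 2.1]{BG}. It builds on Guo's $L^2$--$L^\infty$ method \cite{Guo}, its constructive version for diffuse reflection by Esposito, Guo, Kim and Marra \cite{EGKM}, and the theory of slowly growing weights in \cite{GMM,Br}. Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT} later proved linear $L^2$ decay for all $\alpha\in[0,1]$ in smoother domains, using elliptic regularity. Guo, Jung and Zhou \cite{GJZ} and Medina \cite{Me1,Me2} treat the nonlinear problem for smaller $\alpha$, but for small Knudsen number and in $C^2$ domains or cylinders, so their results do not contain Theorem \ref{main}. Chang and Zhong \cite{CZ} solve damped transport with purely diffuse reflection in $C^1$ domains through an equation for the boundary flux. To our knowledge, \cite{BG} is the only earlier proof of Theorem \ref{main}.

\subsection*{What is new}
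The contribution of this paper is the proof. It is simpler than that of \cite{BG} in three ways.

\begin{enumerate}
\item \emph{One $L^\infty$ estimate.} The proof in \cite{BG} constructs the transport semigroup by summing over long sequences of specular and diffuse reflections. It then needs an $L^\infty$ theory with Gaussian weight, a second one with weight $m$, a coupled nonlinear system, and a further iteration for positivity. We prove a single inequality for subsolutions (Proposition \ref{key}), using Duhamel's formula only back to the last contact with the wall. The weight $w\approx\mu+\delta/m$ lets it cover bounded and large velocities together.
\item \emph{No elliptic problems.} Ne\v cas' inequality in space-time shows that the fluid part of a solution is a polynomial, up to an error controlled by the dissipation. The boundary condition then has to be examined only on a finite-dimensional space.
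\item \emph{An elementary splitting.} We split the collision operator only by multiplying it by $\one_{|v|>N}$. All the pointwise collision estimates, including the value of $k_\infty$, are proved in Lemma \ref{coll}.
\end{enumerate}

There are two by-products. First, uniqueness in \cite{BG} is understood among small perturbations (Remark 2.2 there), whereas $\widetilde F$ in (iv) need not be close to $\mu$. Second, we use only the $C^1$ regularity of the boundary. The argument in \cite{BG} invokes $H^2$ estimates for the Laplacian, which can fail in $C^1$ domains \cite{Co}. As in \cite{BG}, no estimate is obtained by contradiction. We do not consider the separate result on continuity sets, \cite[Theorem 2.4]{BG}.

Several ideas are borrowed. The mechanism behind the condition $3(1-\alpha^2)<1$ is that of \cite{BG}. The changes of variables and the trace bound in Section \ref{sec:key} go back to \cite{Vid,Guo,EGKM}. Splitting off a part of the solution with Gaussian tails is an idea of \cite{Caf,GMM}. The relations \eqref{macro} are Guo's macroscopic equations. Space-time inequalities of Ne\v cas--Bogovski\u\i\ type were used for kinetic equations with one conservation law in \cite{AAMN,DHHM}.

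\section{Preliminaries}

Put $\beta=1-\alpha$, $\jb v=(1+|v|^2)^{1/2}$ and $\nu=\nu[\mu]$. The function $\nu$ is radial and comparable to $\jb v^\gamma$, and $\nu\sim l_b|v|^\gamma$ at infinity. Let $\nu_0=\inf\nu>0$. For $F=\mu+f$ the equation reads $\cT f=Lf+Q(f,f)$, where
\[
L=K-\nu,\qquad Kf=Q^+(f,\mu)+Q^+(\mu,f)-\mu\,\nu[f].
\]
Recall that $\int Q(f,g)\,dv=0$, so that $\int Lf\,dv=0$. We use the positive majorants
\[
\bK f=Q^+(f,\mu)+Q^+(\mu,f)+\mu\,\nu[f],\qquad \bQ(f,g)=Q^+(f,g)+f\,\nu[g].
\]
Since $Q^+(\mu,\mu)=\nu\mu$, we have $\bK\mu=3\nu\mu$.

Throughout, $\omega$ is one of the radial functions
\[
\jb v^{-k}\ \ (\text{put }\zeta=0),\qquad e^{-\kappa|v|^\zeta}\ \ (0<\zeta<2),\qquad e^{-|v|^2/3}\ \ (\text{put }\zeta=2).
\]
The first two are comparable to $1/m$. The third is needed only to justify an $L^2$ computation. Since $l_b\le4\pi b_\infty$ we have $k>5$, so $\jb v^2\omega$ is integrable in all cases.

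\subsection{Quoted results}
We use three classical facts.

\smallskip\noindent
\emph{Carleman's representation} \cite{Car,Vil}. Let $Q_0$ be $Q^+$ with $b$ replaced by $1$, and let $\Pi_\xi$ be the plane through $v$ orthogonal to $\xi-v$. The change of variables $(\xi,z)=(v',v_*')$ gives
\begin{equation}\label{carleman}
Q_0(f,g)(v)=4\int_{\R^3}\frac{f(\xi)}{|\xi-v|}\int_{\Pi_\xi}|\xi-z|^{\gamma-1}g(z)\,dz\,d\xi .
\end{equation}

\smallskip\noindent
\emph{The spectral gap in velocity} \cite{Grad,Mou}. On $L^2(\mu^{-1}dv)$ the operator $K$ is bounded and symmetric, and $L$ vanishes on $\mu\cdot\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. If $f^\perp$ is the component of $f$ orthogonal to this space, then for some $\lambda_0>0$
\begin{equation}\label{gap}
\int f\,Lf\,\mu^{-1}dv\le-\lambda_0\int|f^\perp|^2\mu^{-1}dv .
\end{equation}

\smallskip\noindent
\emph{Ne\v cas' inequality} \cite[Section 2]{AG}. If $Z\subset\R^d$ is a bounded connected Lipschitz domain and $j\ge0$ is an integer, then for $z\in H^{-j}(Z)$
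\begin{equation}\label{necas}
\inf_{c\in\R}\|z-c\|_{H^{-j}(Z)}\le C\|\nabla z\|_{H^{-j-1}(Z)} .
\end{equation}
This is the dual form of the boundedness of Bogovski\u\i's explicit right inverse of the divergence, from mean-zero functions in $H^j_0$ to $H_0^{j+1}$ \cite[Section III.3]{Gal}.

\subsection{Transport}\label{transport}
Let $X_T$ be the space of functions $f$ on $(0,T)\times\Omega\times\R^3$ such that $f/\omega$ and $\cT f/(\nu\omega)$ are bounded. Pointwise statements are meant almost everywhere.

For fixed $v$, the map $(t,x)\mapsto x-tv$ from $\R\times\partial\Omega$ to $\R^3$ is $C^1$ with Jacobian $|v\cdot n|$. By the area formula, almost every line $t\mapsto x_0+tv$ meets $\partial\Omega$ finitely many times, always transversally. Moreover, null sets of lines correspond to null sets of $\R\times\Lambda_\pm$. A function in $X_T$ is Lipschitz on each segment in $\Omega$ of almost every line. It therefore has traces on $\Lambda_\pm$ and at each time, and these obey the same weighted sup bounds as the function. The chain rule and the formulas of Duhamel and Green follow by integrating along these segments.

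The incoming flux of $\cM u$ equals the outgoing flux of $u$. Hence, for $u\in X_T$,
\begin{equation}\label{mass}
\frac{d}{dt}\iint u\,dx\,dv\le\iint\cT u\,dx\,dv\qquad\text{if }u\le\cM u\text{ on }\Lambda_-,
\end{equation}
with equality if $u=\cM u$.

Let $\tau(x,v)=\inf\{s>0:x-sv\notin\Omega\}$ be the backward exit time. Short flights from wall to wall carry little flux:
\begin{equation}\label{short}
\sup_{x\in\partial\Omega}J(\one_{\tau<r}\,\omega)\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}
Indeed, $\partial\Omega$ is compact and $C^1$. So for each $\eps>0$ there is $d>0$ such that $|(x-y)\cdot n(x)|\le\eps|x-y|$ whenever $x,y\in\partial\Omega$ and $|x-y|\le d$. Taking $y=x-\tau v$, we see that on $\Lambda_+$ the condition $\tau<r$ forces $v\cdot n\le\eps|v|$ or $|v|>d/r$. Since $|v|\omega$ is integrable, \eqref{short} follows.

\subsection{Collisions}
Write $\|f\|_\omega=\sup|f|/\omega$.

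\begin{lemma}\label{coll}
Let $f,g\ge0$ be functions of $v$.
\begin{enumerate}
\item[(a)] For each $\eps>0$, \ $\sup_v\bK f\le\eps\|f\|_\omega+C_\eps\int f\,dv$.
\item[(b)] There is $q_0\in(0,1)$ such that $\bK\omega\le q_0\,\nu\omega+C\nu\mu$.
\item[(c)] If $\zeta<2$, then $\|\bQ(f,g)/\nu\|_\omega\le C\big(\|f/\nu\|_\omega\|g\|_\omega+\|f\|_\omega\|g/\nu\|_\omega\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q^+(f,g)\le b_\infty Q_0(f,g)$. The form $Q_0$ is symmetric, because $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. For $z\in\Pi_\xi$ we have $|\xi-z|\ge|\xi-v|$ and $|\xi|^2+|z|^2\ge|v|^2$. For a radial function $\varphi\ge0$ and $d\ge0$, polar coordinates in the plane give
\begin{equation}\label{plane}
\int_{\Pi_\xi\cap\{|z|\ge d\}}\varphi(z)\,dz\le2\pi\int_d^\infty\varphi(r)\,r\,dr .
\end{equation}
Since $\gamma\le1$, it follows that
\begin{equation}\label{inner}
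\frac1{|\xi-v|}\int_{\Pi_\xi\cap\{|z|\ge d\}}|\xi-z|^{\gamma-1}\omega(z)\,dz\le C|\xi-v|^{\gamma-2}\jb d^{2-\zeta}\omega(d).
\end{equation}
Splitting at $|\xi-v|=\jb v/2$, we also have
\begin{equation}\label{outer}
\int|\xi-v|^{\gamma-2}\jb\xi^{-4}\,d\xi\le C\jb v^{\gamma-2}.
\end{equation}

(a) By \eqref{carleman}, the bound $\mu\le C\omega$, and \eqref{inner} with $d=0$,
\[
\bK f(v)\le C\int\big(|\xi-v|^{-2}+\jb\xi\big)f(\xi)\,d\xi .
\]
For small $r$, the region where $|\xi-v|<r$ or $|\xi|>1/r$ contributes at most $\eps\|f\|_\omega$. On the rest the kernel is bounded.

(b) We have $\bK\omega\le2b_\infty Q_0(\mu,\omega)+C\nu\mu$. Take $d^2=(|v|^2-|\xi|^2)_+$, so that $|z|\ge d$ on all of $\Pi_\xi$. In all three cases $\omega(d)\omega(\xi)\le\omega(v)$, and $\mu(\xi)/\omega(\xi)\le C\jb\xi^{-5}$. Thus \eqref{carleman}, \eqref{inner} and \eqref{outer} give
\[
Q_0(\mu,\omega)\le C\jb v^{\gamma-\zeta}\omega .
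\]
This proves (b) when $\zeta>0$.

Let $\zeta=0$ and $|v|\to\infty$. By the same bounds, the region $|\xi|>|v|^{1/2}$ contributes $O(|v|^{\gamma-1/2}\omega)$. In the remaining region we have, uniformly, $|\xi-v|\sim|v|$, $d\sim|v|$ and $|\xi-z|\sim|z|$. So \eqref{carleman} and \eqref{plane} give
\[
Q_0(\mu,\omega)\le(1+o(1))\frac{8\pi}{|v|}\int_{|v|}^\infty r^{\gamma-k}\,dr=\frac{8\pi+o(1)}{k-1-\gamma}\,|v|^{\gamma-k}.
\]
Hence $\limsup\bK\omega/(\nu\omega)\le16\pi b_\infty/\big(l_b(k-1-\gamma)\big)$. This is less than $1$ precisely when $k>k_\infty$. Bounded velocities are covered by the term $C\nu\mu$.

(c) The loss term is at most $C\|f\|_\omega\|g/\nu\|_\omega\,\nu\omega$, since $\jb v^2\omega$ is integrable. By symmetry it remains to bound the part of \eqref{carleman} where $|\xi|\le|z|$. There $|z|\ge d$, where now $d^2=\max(|\xi|^2,|v|^2-|\xi|^2)$. We claim that
\[
\omega(\xi)\,\jb d^2\omega(d)\le C\jb\xi^{-5}\jb v^2\omega(v).
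\]
For $\zeta=0$ this holds because $d^2\ge|v|^2/2$ and $k>5$. For $0<\zeta<2$, concavity and $d\ge|\xi|$ give
\[
|v|^\zeta\le(d^2+|\xi|^2)^{\zeta/2}\le d^\zeta+\tfrac\zeta2|\xi|^\zeta .
\]
So $\omega(\xi)\omega(d)\le\omega(\xi)^{1-\zeta/2}\omega(v)$, and the claim follows from $\jb d\le\jb v\jb\xi$. Now insert $f(\xi)\le C\|f/\nu\|_\omega\jb\xi\omega(\xi)$ and $g\le\|g\|_\omega\,\omega$ in \eqref{carleman}, and use \eqref{inner}, the claim and \eqref{outer}.
\end{proof}

\subsection{The weight}
Since $\alpha>\sqrt{2/3}$, we can fix $A\in(1,4/3)$ and $q\in(q_0,1)$ with
\begin{equation}\label{threshold}
3A^2(1-\alpha^2)\le q .
\end{equation}
Let
\[
w=\mu+\delta\omega .
\]
By Lemma \ref{coll}(b), $\bK w\le(3+C\delta)\nu\mu+q_0\delta\nu\omega$. Also $\mu=o(\omega)$ at infinity. We can therefore fix $\delta>0$ small, and then $R$ large, so that
\begin{equation}\label{weight}
Jw\le A,\qquad \bK w\le3A\,\nu w\ \text{ for all }v,\qquad \bK w\le q\,\nu w\ \text{ for }|v|>R .
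\end{equation}
From now on $\|f\|$ is the essential supremum of $|f|/w$ over all the variables of $f$, and $\|f\|_T$ is the same supremum restricted to $0<t<T$. This norm is equivalent to $\|\cdot\|_\omega$, so parts (a) and (c) of Lemma \ref{coll} hold for it, and \eqref{short} holds with $w$ in place of $\omega$.

\section{The estimate for subsolutions}\label{sec:key}

Let $D\ge0$. We call $u\in X_T$ a \emph{$D$-subsolution} if $u\ge0$ and
\[
(\cT+\nu)u\le\bK u+D\nu w,\qquad u(0)\le Dw,\qquad u\le\cM u\ \text{ on }\Lambda_- .
\]

\begin{prop}\label{key}
There is $C$, independent of $T$, such that every $D$-subsolution satisfies
\[
\|u\|_T\le C\Big(D+\sup_{t\le T}\|u(t)\|_{L^1(\Omega\times\R^3)}\Big).
\]
\end{prop}

The idea is as follows. A collision can triple the sup norm. However, a collision followed by a collision or a diffuse reflection is controlled by the $L^1$ norm, and so are two consecutive diffuse reflections. What remains just before a collision is a specular reflection, with weight $\beta$, or a specular and then a diffuse reflection, with weight $\alpha\beta$. The total factor is $3(\beta+\alpha\beta)=3(1-\alpha^2)<1$.

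\begin{proof}
Put $U=\|u\|_T$ and $E=D+\sup_{t\le T}\|u(t)\|_{L^1}$. We write $\cN$ for any nonnegative number that satisfies
\[
\cN\le\eps U+C_\eps E\qquad\text{for every }\eps>0,
\]
with $C_\eps$ independent of $u$, $D$ and $T$. Its value may change from line to line.

Duhamel's formula and the boundary inequality give, in the interior and on $\Lambda_+$,
\begin{equation}\label{duhamel}
u(t,x,v)\le Dw+I+\one_{\tau<t}\,e^{-\nu\tau}\big(\beta Uw+\alpha\mu\,Ju(t-\tau,x-\tau v)\big),
\end{equation}
where, with $t\wedge\tau=\min(t,\tau)$,
\[
I(t,x,v)=\int_0^{t\wedge\tau}e^{-\nu s}\,\bK u(t-s,x-sv,v)\,ds .
\]
By \eqref{weight} we have the crude bounds $\bK u\le4U\nu w$, $I\le4Uw$ and $Ju\le2U$.

\medskip\noindent
\emph{Step 1: $\int\jb v\,I(t,x,v)\,dv\le\cN$, both for $x\in\Omega$ and for $x\in\partial\Omega$.}

The part of the $(s,v)$-integral where $s<r$ or $|v|>1/r$ is at most
\[
4U\Big(r\int\jb v\,\nu w\,dv+\int_{|v|>1/r}\jb v\,w\,dv\Big),
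\]
which is at most $\eps U$ for small $r$. On the rest apply Lemma \ref{coll}(a) with $\eps r^4$ in place of $\eps$. Let $\rho=\int u\,dv$, extended by zero outside $(0,T)\times\Omega$. We obtain the bound
\[
C\eps U+C_\eps\int_r^\infty e^{-\nu_0s}\int_{\R^3}\rho(t-s,x-sv)\,dv\,ds .
\]
By the change of variables $y=x-sv$, the inner integral is at most $r^{-3}E$.

\medskip\noindent
\emph{Step 2: $\int_0^te^{-\nu_0(t-s)}\int_{\partial\Omega}Ju(s,y)\,dS(y)\,ds\le\cN$.}

Let $\Gamma$ be the compact subset of $\Lambda_+$ where $v\cdot n\ge r$ and $|v|\le1/r$. For small $r$, the set $\Lambda_+\setminus\Gamma$ contributes at most $\eps U$. Choose $\phi\in C_c^\infty(\R^6)$ with $0\le\phi\le1$, $\phi=1$ on $\Gamma$ and $\phi=0$ on $\Lambda_-$. Green's formula for $e^{-\nu_0(t-s)}\phi\,u(s)$ bounds the contribution of $\Gamma$ by
\[
CD+C\sup_{s\le T}\iint\big(\phi\,\bK u(s)+|v\cdot\nabla_x\phi|\,u(s)\big)\,dx\,dv .
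\]
Since $\phi$ has compact support, Lemma \ref{coll}(a) bounds this by $\eps U+C_\eps E$.

\medskip\noindent
\emph{Step 3: $Ju\le A\beta U+\cN$.}

Apply $J$ to \eqref{duhamel}. The terms $Dw$ and $I$ give $\cN$, by Step 1. The term $\beta Uw$ gives at most $A\beta U$. In the last term, the velocities with $\tau<r$ contribute at most $\eps U$ for small $r$, by \eqref{short}. The other velocities have the form $v=(x-y)/s$, with $s=\tau\in[r,t)$ and $y\in\partial\Omega$. The map $(s,y)\mapsto(x-y)/s$ has Jacobian
\[
s^{-4}\,|(x-y)\cdot n(y)|\le r^{-4}\operatorname{diam}\Omega .
\]
By the area formula, these velocities contribute at most
\[
Cr^{-4}\int_0^te^{-\nu_0s}\int_{\partial\Omega}Ju(t-s,y)\,dS(y)\,ds .
\]
By Step 2, this is at most $\eps U+C_\eps E$.

\medskip\noindent
\emph{Step 4: conclusion.}

Insert Step 3 in \eqref{duhamel}. Since $\mu\le w$ and $\beta+\alpha A\beta\le A(1-\alpha^2)$,
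\begin{equation}\label{almost}
u\le I+A(1-\alpha^2)\,e^{-\nu(t\wedge\tau)}\,Uw+\cN w .
\end{equation}
By Lemma \ref{coll}(a) and Step 1, $\bK I\le\cN$. Apply $\bK$ to \eqref{almost} and use \eqref{weight} and \eqref{threshold}. For $|v|\le R$, where $\nu w$ is bounded below, we get
\[
\bK u\le(qU+\cN)\,\nu w .
\]
For $|v|>R$ the same bound holds directly by \eqref{weight}. Hence
\[
I\le\big(1-e^{-\nu(t\wedge\tau)}\big)(qU+\cN)\,w .
\]
As $A(1-\alpha^2)\le q$, inequality \eqref{almost} now gives $U\le qU+\cN$. Take $\eps=(1-q)/2$.
\end{proof}

For a measurable function $\chi(v)$ with values in $[0,1]$, consider the linear problem
\begin{equation}\label{lin}
(\cT+\nu)f=\chi Kf+g,\qquad f(0)=f_0,\qquad f=\cM f\ \text{ on }\Lambda_- .
\end{equation}
If $f\in X_T$ solves it, then $|f|$ is a $D$-subsolution with $D=\|f_0\|+\|g/\nu\|_T$.

\begin{cor}\label{local}
\begin{enumerate}
\item[(a)] There are $T_0,C>0$ such that, for $T\le T_0$, every $D$-subsolution satisfies $\|u\|_T\le CD$.
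\item[(b)] For any $T<\infty$, if $D=\|f_0\|+\|g/\nu\|_T$ is finite, then \eqref{lin} has a unique solution in $X_T$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By \eqref{mass}, $\|u(t)\|_{L^1}\le CD+CT(D+\|u\|_T)$. Insert this in Proposition \ref{key}.

(b) It suffices to treat $T\le T_0$ and repeat. Uniqueness follows from (a). For existence, define $f^0,f^1,\ldots\in X_T$ by integrating along lines:
\begin{align*}
(\cT+\nu)f^0&=g,& f^0(0)&=f_0,& f^0|_{\Lambda_-}&=0,\\
(\cT+\nu)f^{j+1}&=\chi Kf^j,& f^{j+1}(0)&=0,& f^{j+1}|_{\Lambda_-}&=\cM f^j.
\end{align*}
Every partial sum of $\sum|f^j|$ is a $D$-subsolution. By (a), $\sum|f^j|\le CDw$, and then $\sum|\cT f^j|\le CD\nu w$. So $\sum f^j$ converges uniformly on almost every segment, endpoints included. By dominated convergence the sum solves \eqref{lin}.
\end{proof}

\section{Decay in $L^2$}

Let $\|\cdot\|_2$ be the norm of $L^2(\Omega\times\R^3,\mu^{-1}dx\,dv)$. This section uses only $\alpha>0$.

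\begin{prop}\label{L2}
There are $\lambda_1,C>0$ with the following property. Suppose that
\[
\cT f=Lf+g,\qquad f(0)=0,\qquad f=\cM f\ \text{ on }\Lambda_-,
\]
and that $(|f|+|g|)e^{|v|^2/3}$ is bounded on bounded time intervals. Put $G(t)=\|g(t)\|_2+|\iint f(t)\,dx\,dv|$. If $G(t)\le De^{-\lambda t}$ with $0\le\lambda\le\lambda_1$, then $\|f(t)\|_2\le CDe^{-\lambda t}$.
\end{prop}

\begin{proof}
Extend $f$ and $g$ by zero to $t<0$. On $\Lambda$ put $\tilde f=f-\mu Jf$. Then $J\tilde f=0$, and the boundary condition says that $\tilde f(v)=\beta\tilde f(v-2(v\cdot n)n)$ on $\Lambda_-$. Hence
\[
\int_\Lambda f^2\mu^{-1}\,v\cdot n=\int_\Lambda\tilde f^2\mu^{-1}\,v\cdot n=\frac{1-\beta^2}{1+\beta^2}\int_\Lambda\tilde f^2\mu^{-1}|v\cdot n| .
\]
With Green's formula and \eqref{gap}, this gives, for some $c_0>0$,
\begin{equation}\label{energy}
\frac d{dt}\|f\|_2^2+c_0\cD\le2G\|f\|_2,\qquad\text{where}\quad
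\cD=\|f^\perp\|_2^2+\int_\Lambda\tilde f^2\mu^{-1}|v\cdot n| .
\end{equation}
We shall prove that
\begin{equation}\label{coercive}
Y(t):=\int_{t-1}^t\|f\|_2^2\,ds\le C\int_{t-1}^t(\cD+G^2)\,ds .
\end{equation}
Granting this, integrate \eqref{energy} over $(t-1,t)$ and use Young's inequality. We get $Y'\le-4\lambda_1Y+C\int_{t-1}^tG^2$ for some $\lambda_1>0$. Since $Y(0)=0$, it follows that $Y(t)\le CD^2e^{-2\lambda t}$. By \eqref{energy} again, $\|f(t)\|_2^2\le2Y(t)+\int_{t-1}^tG^2$, and the proposition follows.

To prove \eqref{coercive}, translate the time interval to $(0,1)$. Let $Z=(0,1)\times\Omega$, which is a Lipschitz domain in $\R^4$, and let $E^2=\int_0^1(\cD+G^2)$. Write
\[
f=p\mu+f^\perp,\qquad p=a(t,x)+\bb(t,x)\cdot v+c(t,x)|v|^2 .
\]
We must show that $\|(a,\bb,c)\|_{L^2(Z)}\le CE$.

\medskip\noindent
\emph{Step 1: test functions.}
Let $\phi\in C_c^\infty((0,1)\times\R^3)$ and let $\psi(v)$ be a polynomial. Call the pair \emph{admissible} if $\phi\in C_c^\infty(Z)$ or $\int v\,\psi\mu\,dv=0$. In either case $\mu Jf$ drops out of the boundary term in Green's formula for $f\phi\psi$, and
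\[
\ell_{\phi,\psi}(p):=\int_{Z\times\R^3}p\,\psi\mu\,\cT\phi
=\int_0^1\!\!\int_\Lambda\tilde f\phi\psi\;v\cdot n-\int_{Z\times\R^3}\psi\,\big(f^\perp\cT\phi+\phi\,Lf^\perp+\phi\,g\big).
\]
By symmetry, $\int\psi\,Lf^\perp dv=\int L(\psi\mu)f^\perp\mu^{-1}dv$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{test}
|\ell_{\phi,\psi}(p)|\le C_{\phi,\psi}E,\qquad\text{with }C_{\phi,\psi}=C_\psi\|\phi\|_{H^1(Z)}\text{ if }\phi\in C_c^\infty(Z).
\end{equation}

\medskip\noindent
\emph{Step 2: $p$ is close to a polynomial.}
The distribution $\cT p$ is a cubic polynomial in $v$. Let $\psi$ run through the basis dual, in $L^2(\mu\,dv)$, to the monomials of degree at most $3$. Then \eqref{test} says that each coefficient of $\cT p$ is $O(E)$ in $H^{-1}(Z)$. With $\partial_i=\partial_{x_i}$, these coefficients are, up to constant factors,
\begin{equation}\label{macro}
\partial_ta,\qquad\partial_t\bb_i+\partial_ia,\qquad\partial_i\bb_j+\partial_j\bb_i+2\delta_{ij}\partial_tc,\qquad\partial_ic .
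\end{equation}
For derivatives of order $l$, write $\equiv$ for equality up to $O(E)$ in $H^{-l}(Z)$. Put $S_{ij}=\partial_i\bb_j+\partial_j\bb_i$. Then $\partial_kS_{ij}\equiv-2\delta_{ij}\partial_t\partial_kc\equiv0$, and so
\[
2\partial_i\partial_j\bb_k=\partial_iS_{jk}+\partial_jS_{ik}-\partial_kS_{ij}\equiv0,\qquad
\partial_t^2\bb_k\equiv-\partial_k\partial_ta\equiv0 .
\]
A third derivative contains two space derivatives or two time derivatives. So all third derivatives of $\bb$ are $\equiv0$. The same then holds for $a$ and $c$, because $\partial_ta\equiv0$, $\partial_ic\equiv0$, and
\[
\partial_i\partial_j\partial_ka\equiv-\partial_i\partial_j\partial_t\bb_k\equiv0,\qquad
\partial_t^3c\equiv-\partial_t^2\partial_1\bb_1\equiv0 .
\]
Apply \eqref{necas} with $j=2,1,0$, subtracting in turn a quadratic, a linear and a constant polynomial. We find that $a,\bb,c$ are within $CE$ in $L^2(Z)$ of polynomials $\bar a,\bar\bb,\bar c$ of degree at most $2$ in $(t,x)$. Thus $\bar p=\bar a+\bar\bb\cdot v+\bar c|v|^2$ lies in a fixed finite-dimensional space $\cP$, the space of all polynomials of this form.

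\medskip\noindent
\emph{Step 3: linear algebra.}
Consider the functionals $\ell_{\phi,\psi}$ for admissible pairs, together with $\ell_0(p)=\int_{Z\times\R^3}p\mu$. Each is $O(E)$ at $p$, by \eqref{test} and the definition of $G$. Hence each is $O(E)$ at $\bar p$. We claim that their only common zero in $\cP$ is $0$. It then follows that finitely many of them, chosen independently of $f$, define a norm on $\cP$. So $\bar p=O(E)$, which proves \eqref{coercive}.

Let $P\in\cP$ be a common zero, and denote its coefficients again by $a,\bb,c$. Taking $\phi\in C_c^\infty(Z)$ gives $\cT P=0$, so the relations of Step 2 hold exactly. In particular, $c$ does not depend on $x$, and $\bb$ is affine in $x$. For general $\phi$, the divergence theorem now gives
\[
\int(v\cdot n)\,P\,\psi\,\mu\,dv=0\qquad\text{on }(0,1)\times\partial\Omega
\]
for every polynomial $\psi$ orthogonal to $v_1,v_2,v_3$ in $L^2(\mu\,dv)$. So $(v\cdot n)P$ is linear in $v$ there, which means that $\bb$ and $c$ vanish on $(0,1)\times\partial\Omega$. An affine function that vanishes on $\partial\Omega$ is zero, so $\bb=0$ and $c=0$. Since the expressions \eqref{macro} vanish, $a$ is constant. Finally $\ell_0(P)=0$ gives $a=0$.
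\end{proof}

\section{Proof of Theorem \ref{main}}

Now take $\omega$ comparable to $1/m$, so that $\|f\|$ is equivalent to $\|mf\|_{L^\infty}$.

\begin{prop}\label{decay}
There are $\lambda,C_0>0$ with the following property. If $\iint f_0\,dx\,dv=0$ and $\int g\,dv=0$, then the solution of \eqref{lin} with $\chi=1$ has zero mass for all $t\ge0$, and
\[
\|e^{\lambda t}f\|\le C_0D,\qquad\text{where }D=\|f_0\|+\|e^{\lambda t}g/\nu\| .
\]
\end{prop}

\begin{proof}
The mass vanishes by \eqref{mass}. If $f$ solves \eqref{lin} with any $\chi$, then $u=e^{\lambda t}|f|$ is a $(D+\lambda\|u\|_T/\nu_0)$-subsolution. Fix $\lambda\le\min(\lambda_1,\nu_0/2)$ so small that the extra term can be absorbed in Proposition \ref{key}. Then
\begin{equation}\label{L1Linf}
\|e^{\lambda t}f\|_T\le C\Big(D+\sup_{t\le T}e^{\lambda t}\|f(t)\|_{L^1}\Big),
\end{equation}
with $C$ independent of $\chi$ and $T$. We use this twice.

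First let $f_1$ solve \eqref{lin} with $\chi=\one_{|v|>N}$, and put $u=e^{\lambda t}|f_1|$. By \eqref{mass},
\[
\frac d{dt}\|u\|_{L^1}+\frac{\nu_0}2\|u\|_{L^1}\le CD+4|\Omega|\,\|u\|_T\int_{|v|>N}\nu w\,dv\qquad(t\le T).
\]
So $\sup_{t\le T}\|u(t)\|_{L^1}\le CD+\eps_N\|u\|_T$, where $\eps_N\to0$ as $N\to\infty$. For a fixed large $N$, \eqref{L1Linf} gives $\|e^{\lambda t}f_1\|\le CD$.

Now let $f$ be the solution with $\chi=1$. The difference $f_2=f-f_1$ solves
\[
\cT f_2=Lf_2+\one_{|v|\le N}Kf_1,\qquad f_2(0)=0,\qquad f_2=\cM f_2\ \text{ on }\Lambda_- .
\]
The source is supported in $|v|\le N$ and bounded by $CDe^{-\lambda t}$. Corollary \ref{local}(b), applied with the Gaussian choice of $\omega$, gives a solution of this problem that is bounded by $C_Te^{-|v|^2/3}$ on each $[0,T]$. By uniqueness for the present choice of $\omega$, that solution is $f_2$. Moreover $|\iint f_2|=|\iint f_1|\le CDe^{-\lambda t}$. So Proposition \ref{L2} applies, and
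\[
\|f(t)\|_{L^1}\le\|f_1(t)\|_{L^1}+|\Omega|^{1/2}\|f_2(t)\|_2\le CDe^{-\lambda t}.
\]
Apply \eqref{L1Linf} once more.
\end{proof}

\subsection*{Existence, conservation of mass and decay}
Given $h$ with $\|e^{\lambda t}h\|<\infty$, let $\Phi(h)$ solve \eqref{lin} with $\chi=1$ and $g=Q(h,h)$. By Proposition \ref{decay} and Lemma \ref{coll}(c),
\begin{align*}
\|e^{\lambda t}\Phi(h)\|&\le C_0\|f_0\|+C\|e^{\lambda t}h\|^2,\\
\|e^{\lambda t}(\Phi(h_1)-\Phi(h_2))\|&\le C\big(\|h_1\|+\|h_2\|\big)\,\|e^{\lambda t}(h_1-h_2)\| .
\end{align*}
For small $\eta$, $\Phi$ is a contraction of the ball $\|e^{\lambda t}h\|\le2C_0\|f_0\|$. Its fixed point $f$ gives a solution $F=\mu+f$ of \eqref{BE} that satisfies (i) and (ii). In particular $\|f\|\le C\eta$.

\subsection*{Positivity}
Suppose that $F_0\ge0$, and let $u=\max(-F,0)$. Then $u(0)=0$. Also $u\le\cM u$ on $\Lambda_-$, because $\cM$ is linear and preserves positivity. By the chain rule,
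\[
\cT u=-\one_{F<0}\,Q^+(F,F)-u\,\nu[F].
\]
Write $F=F^+-u$, where $0\le F^+\le\mu+|f|$. Expanding $Q^+$ and dropping the nonpositive terms, we get
\[
(\cT+\nu)u\le Q^+(F^+,u)+Q^+(u,F^+)+u\,\nu[|f|]\le\bK u+\bQ(|f|,u)+\bQ(u,|f|).
\]
By Lemma \ref{coll}(c) and Corollary \ref{local}(a), $\|u\|_{T_0}\le C\eta\|u\|_{T_0}$. So $u=0$ on $[0,T_0]$ if $\eta$ is small. Repeating the argument on successive intervals proves (iii).

\subsection*{Uniqueness}
Let $h=\widetilde F-F$. By Lemma \ref{coll}(c) there is a constant $C_*$, possibly large, such that $|h|\le C_*w$ and $|\cT h|\le C_*\nu w$. Move the origin of time to the last instant up to which $h$ vanishes. It then suffices to show that $h=0$ on some interval $[0,r]$ with $r>0$. We have
\[
\cT h=Lh+Q(f,h)+Q(h,f)+Q(h,h),\qquad h(0)=0 .
\]
Lemma \ref{coll}(c) and Corollary \ref{local}(a) give, for $r\le T_0$,
\begin{equation}\label{uniq}
\|h\|_r\le C\big(\eta+\|h/\nu\|_r\big)\|h\|_r ,
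\end{equation}
with $C$ independent of $C_*$. For $t\le r$, integration along lines gives
\[
|h(t,x,v)|\le C_*r\,\nu w+\one_{\tau<t}\,|h(t-\tau,x-\tau v,v)| .
\]
We use this inequality twice. First, bounding the last term by $C_*\one_{\tau<r}w$ and using \eqref{short}, we see that $\sup_{t\le r,\,x\in\partial\Omega}J|h|\to0$ as $r\to0$. Second, inserting the boundary condition in the last term, we obtain
\[
\|h/\nu\|_r\le\beta\|h/\nu\|_r+o(1)\qquad\text{as }r\to0 .
\]
Since $\beta<1$, it follows that $\|h/\nu\|_r\to0$. If $C\eta\le1/2$, then \eqref{uniq} gives $\|h\|_r=0$ for small $r$. This proves (iv) and completes the proof of Theorem \ref{main}. \qed

\end{document}
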